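\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{osse}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fhi}{\varphi}
\newcommand{\epsi}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\int_Q}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\ha}{\widehat a}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\tf}{\tilde\varphi}
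\newcommand{\ts}{\tilde\sigma}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\LDV}{L^2(0,T;V)}
\newcommand{\LIH}{L^\infty(0,T;H)}
\newcommand{\duav}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}~~}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{The critical sensitivity exponent for a Cahn-Hilliard-Brinkman model with chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Cahn-Hilliard-Brinkman system with logarithmic potential and a nutrient
$\sigma$ whose chemotactic sensitivity behaves like $\sigma^{2-p}$ at infinity.
In three dimensions, Schimperna proved existence of weak solutions for $p>12/11$,
and obtained the Darcy limit for data in $L^q$ with $q>6/5$. We show that the
critical exponent is $p=1$. For every $p\in[1,2]$ and all data of finite energy we
prove global existence and the Darcy limit, the latter in renormalized form when $p=1$.
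For $p>1$ the nutrient is bounded at positive times, uniformly in the viscosity.
For $p<1$ we construct smooth solutions of arbitrarily small mass that blow up
in finite time. In three dimensions blow-up already occurs for the sensitivity
$\sigma\ln^\kappa(e+\sigma)$ with $\kappa>1$.
\end{abstract}

\noindent{\bf Key words:}~~Cahn-Hilliard, chemotaxis, singular potential, critical exponent,
Darcy limit, finite-time blow-up.

\vspace{2mm}

\noindent{\bf AMS (MOS) subject classification:}~~35D30, 35B44, 35K35, 35Q92, 92C17.

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$,
and let $T>0$. This paper is about the following system in $Q:=\Omega\times(0,T)$:
\begin{align}
 \label{CH1} & \fhi_t+\vu\cdot\nabla\fhi-\Delta\mu=h(\sigma,\fhi)-\ell\fhi,\\
 \label{CH2} & \mu=-\Delta\fhi+f(\fhi)-\chi\sigma,\\
 \label{nutr} & \sigma_t+\vu\cdot\nabla\sigma-\Delta\sigma+\chi\dive(\alpha(\sigma)\nabla\fhi)=b(\sigma,\fhi),\\
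 \label{brink} & -\epsi\dive(D\vu)+\vu=\nabla\pi+\mu\nabla\fhi-\chi\fhi\nabla\sigma,\qquad\dive\vu=0.
\end{align}
Homogeneous Neumann conditions are imposed on $\fhi,\mu,\sigma$, and complete slip on $\vu$.
The constants $\chi,\ell$ are positive and $D\vu$ is the symmetric gradient. We have Brinkman's
law for $\epsi>0$ and Darcy's law for $\epsi=0$. Finally, $f=F'$, where
\[
 F(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-\frac\lambda2r^2,\qquad |r|\le1,\quad\lambda\ge0.
\]
The system was proposed in \cite{S} as a model of tumor growth, with $\fhi$ describing the tumor
phase and $\sigma$ a nutrient. We ask how fast the sensitivity $\alpha$ may grow.

Rocca, Schimperna and Signori \cite{RSS} studied the coupling of \eqref{CH1}-\eqref{CH2} with
\eqref{nutr} for $\alpha(s)=s$, without flow and with logistic degradation in $b$.
Giorgini, He and Wu \cite{GHW1} added a Navier-Stokes flow. Schimperna \cite{S} dispensed with
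the logistic term by choosing
\begin{equation}\label{alphap}
 \alpha(s)=\frac{s}{1+s^{p-1}}.
\end{equation}
For $d=3$, his main result \cite[Thm.~2.3]{S} gives weak solutions if $p\in(12/11,2]$, propagation of
the $L^q$-norm of $\sigma$ for $q\in[p,2]$, and the limit $\epsi\searrow0$ if also $q>6/5$.
The value $12/11$ is described there as supposedly critical.

Two later papers treat linear sensitivity without degradation. For $d=2$,
Giorgini, He and Wu \cite{GHW2} obtain global strong solutions and boundedness
for a Navier-Stokes coupling. For $d=3$, without flow or mass source,
Lasarzik, Rocca and Schimperna \cite{LRS} construct very weak solutions. These satisfy
$\Delta\fhi\in L^1(Q)$, and the two parts of the nutrient flux are controlled only as a sum.

We show that for sensitivities growing like $s^a$, $a=2-p$, the critical value is $a=1$ in
both dimensions. For comparison, in the Keller-Segel model it is $2/d$ \cite{HW}.
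The main points are the following.
\begin{itemize}
\item Since $\sigma\ge0$ and $|\fhi|<1$, equation \eqref{CH2} gives the one-sided bound
$(1-\fhi)\Delta\fhi\le c(1+|\mu|)$, in which $\sigma$ does not appear. We deduce a weighted
estimate of $\nabla\fhi$, modeled on the classical Caccioppoli inequality for bounded
superharmonic functions. It takes the place of the interpolation argument that produces $12/11$.
\item For every $\alpha$ of at most linear growth, this estimate bounds $\nabla\sqrt\sigma$,
$\sqrt\sigma\,\nabla\fhi$ and $\Delta\fhi$ in $L^2(Q)$ in terms of the initial energy.
Existence and the Darcy limit follow (Theorem~\ref{teo:ex}). To identify the limit we use
Fischer's truncation method \cite{Fi}.
\item If $\alpha(s)=o(s)$, every such solution is bounded for $t>0$, uniformly in
$\epsi\ge0$ (Theorem~\ref{teo:reg}).
\item If $a>1$, solutions can blow up (Theorem~\ref{teo:bu}). The difficulty is that aggregation
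pushes $\fhi$ towards $1$, where the singular potential switches the attraction off. We show
that $\sigma$ becomes infinite while $\fhi$ is still small. We use the mass
function of J\"ager and Luckhaus \cite{JL}, an exploding subsolution in the spirit of \cite{SWe},
and an auxiliary function of Friedman-McLeod type \cite{FM}. Souplet and Winkler \cite{SWi} used such
functions for the parabolic-elliptic Keller-Segel system; see \cite{BP} for blow-up profiles with
nonlinear sensitivity. Our auxiliary function requires no radial monotonicity, and it tolerates the
perturbation caused by the fourth order equation.
\end{itemize}

Section~\ref{sec:main} states the results and says what remains open.
Sections~\ref{sec:energy} and~\ref{sec:entropy} contain the a priori estimates,
Section~\ref{sec:lim} the compactness argument, and Section~\ref{sec:appro} the construction
of approximate solutions. Section~\ref{sec:bu} proves blow-up.

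\section{Assumptions and main results}\label{sec:main}

Let $H=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $V=H^1(\Omega)$.
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $v_\Omega$ for the mean of $v$, and
$H^2_{\bn}$ for the $H^2$-functions with zero normal derivative. The space $\bV$ consists of the
solenoidal $H^1$-fields tangent to $\Gamma$, and $\bH$ is its closure in $L^2$. We put
$\calT=C^1_c(\overline\Omega\times[0,T))$ and $\beta(r)=f(r)+\lambda r$.
Positive constants $c,\kappa$ may change from line to line. In both dimensions,
\begin{equation}\label{GN}
 \|v\|_r\le c\|v\|^{1-\theta}\|v\|_V^\theta,\qquad\theta=\tfrac32-\tfrac3r,\quad 2\le r\le6.
\end{equation}

For the existence theory we assume that, for some $b_0,A>0$,
\begin{align}
 \label{hp:hb} & h,b\in C([0,\infty)\times[-1,1]),\quad \sup|h|<\ell,\quad -b_0s\le b(s,r)\le b_0(1+s),\\
 \label{hp:al} & \alpha\in C([0,\infty))\text{ is nondecreasing},\quad A^{-1}\min\{s,1\}\le\alpha(s)\le As.
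\end{align}
Set $\gamma(s)=\int_1^s\mathrm dr/\alpha(r)$ and $\hg(s)=\int_1^s\gamma(r)\,\mathrm dr$. The data are
required to have finite energy:
\begin{equation}\label{hp:init}
 \fhi_0\in V,\quad|\fhi_0|\le1,\quad|(\fhi_0)_\Omega|<1,\qquad\sigma_0\ge0,\quad\hg(\sigma_0)\in L^1(\Omega).
\end{equation}
The function \eqref{alphap} satisfies \eqref{hp:al} for all $p\in[1,2]$. The last condition
in \eqref{hp:init} then means $\sigma_0\in L^p(\Omega)$ if $p>1$, and $\sigma_0\ln\sigma_0\in L^1(\Omega)$ if $p=1$.
We denote the flux by
\[
 \bJ:=\nabla\sigma-\chi\alpha(\sigma)\nabla\fhi.
\]
Quotients by $\sigma$ or $\alpha(\sigma)$ are set to $0$ on $\{\sigma=0\}$.

\begin{defi}\label{def:sol}
Let $\epsi\ge0$. Consider $(\fhi,\mu,\sigma,\vu)$ with $\sigma\ge0$ and $|\fhi|<1$ a.e., $\fhi(0)=\fhi_0$,
\begin{gather*}
 \fhi\in H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;H^2_{\bn}),\qquad\mu\in\LDV,\\
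 \vu\in L^2(0,T;\bH),\qquad\epsi\vu\in L^2(0,T;\bV).
\end{gather*}
Suppose that \eqref{CH2} holds a.e.\ in $Q$ and that, for a.e.\ $t$ and all $v\in V$, $\bxi\in\bV$,
\begin{align}
 \label{CH1w} & \duav{\fhi_t,v}+(\nabla\mu-\fhi\vu,\nabla v)=(h(\sigma,\fhi)-\ell\fhi,v),\\
 \label{brinkw} & \epsi(D\vu,D\bxi)+(\vu,\bxi)=\io(\chi\sigma\nabla\fhi-\fhi\nabla\mu)\cdot\bxi.
\end{align}
The quadruple is a {\sl regular solution} if $\sigma\in\LIH\cap\LDV$, $\bJ\in L^1(Q)$, and
\begin{equation}\label{nutrw}
 -\iq\sigma\zeta_t-\io\sigma_0\zeta(0)+\iq(\bJ-\sigma\vu)\cdot\nabla\zeta=\iq b(\sigma,\fhi)\zeta
 \qquad\forall\,\zeta\in\calT.
\end{equation}
It is a {\sl weak solution} if $\sigma\in C([0,T];L^1(\Omega))$, $\sigma(0)=\sigma_0$, $\sqrt\sigma\in\LDV$,
$\sqrt\sigma\,\nabla\fhi\in L^2(Q)$, and
\begin{equation}\label{ren}
 -\iq S(\sigma)\zeta_t-\io S(\sigma_0)\zeta(0)
 +\iq\big(\bJ\cdot\nabla(S'(\sigma)\zeta)-S(\sigma)\vu\cdot\nabla\zeta\big)=\iq b(\sigma,\fhi)S'(\sigma)\zeta
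\end{equation}
for all $\zeta\in\calT$ and all $S\in C^2([0,\infty))$ such that $S'$ has bounded support.
\end{defi}

\begin{teor}\label{teo:ex}
Assume \eqref{hp:hb}-\eqref{hp:init}. There is a constant $M$ such that, for every $\epsi\ge0$,
a weak solution exists with
\begin{align}\nonumber
 &\|\fhi\|_{H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega))}+\|\mu\|_{\LDV}
 +\|\vu\|_{L^2(Q)}+\epsi^{1/2}\|D\vu\|_{L^2(Q)}\\
 \label{M}
 &\quad+\|\hg(\sigma)\|_{L^\infty(0,T;L^1(\Omega))}+\|\sqrt\sigma\|_{\LDV}
 +\|\sqrt\sigma\,\nabla\fhi\|_{L^2(Q)}+\|\alpha(\sigma)^{-1/2}\nabla\sigma\|_{L^2(Q)}\le M.
\end{align}
If $\epsi>0$ or $d=2$, it satisfies \eqref{nutrw}. If $\ln\sigma_0\in L^1(\Omega)$, then
$\ln\sigma\in L^\infty(0,T;L^1(\Omega))\cap\LDV$.

Moreover, every sequence of weak solutions satisfying \eqref{M} with $\epsi=\epsi_n\searrow0$ has a
subsequence converging to a weak solution with $\epsi=0$ that satisfies \eqref{M}. The convergence is strong
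for $\fhi$ in $\LDV$ and for $\sigma$ in $L^1(Q)$, and weak for $\mu$ in $\LDV$ and for $\vu$ in $L^2(Q)$.
\end{teor}

\begin{teor}\label{teo:reg}
Assume \eqref{hp:hb}-\eqref{hp:init} and, if $d=3$,
\begin{equation}\label{hp:small}
 4\chi\limsup_{s\to\infty}\frac{\alpha(s)}s<1.
\end{equation}
This holds for \eqref{alphap} with any $p\in(1,2]$ and any $\chi>0$. Then every weak solution
satisfying \eqref{M} has the following properties, with bounds independent of $\epsi\ge0$.
\begin{itemize}
\item[\rm(a)] For every $\tau\in(0,T)$,
\[
 \sigma\in L^\infty(\Omega\times(\tau,T))\cap L^2(\tau,T;V)\cap H^1(\tau,T;V'),\qquad
 \fhi\in L^2(\tau,T;W^{2,6}(\Omega)),
\]
and $\duav{\sigma_t,v}+(\bJ-\sigma\vu,\nabla v)=(b(\sigma,\fhi),v)$ for all $v\in V$ and a.e.\ $t\in(0,T)$.
\item[\rm(b)] If $\sigma_0\in L^q(\Omega)$ with $1<q<\infty$, then $\sigma^{q/2}\in\LIH\cap\LDV$.
If $\sigma_0\in L^\infty(\Omega)$, then {\rm(a)} holds with $\tau=0$.
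\end{itemize}
\end{teor}

For the opposite regime we replace \eqref{hp:al} by
\begin{equation}\label{hp:bu}
\begin{gathered}
 \alpha\in C^\infty([0,\infty))\text{ is convex},\qquad\alpha(0)=0<\alpha'(0),\\
 a:=\lim_{s\to\infty}\frac{s\alpha'(s)}{\alpha(s)}\in\Big(\frac2d,\infty\Big),\qquad
 \int_1^\infty\frac{\mathrm ds}{\alpha(s)}<\infty.
\end{gathered}
\end{equation}
Examples are $s(1+s)^{a-1}$ with $a>1$ and, for $d=3$, $s\ln^\kappa(e+s)$ with $\kappa>1$.

\begin{teor}\label{teo:bu}
Let $\Omega=B_R(0)$, $h=b=0$, and assume \eqref{hp:bu}. Let $R,\chi,\ell>0$, $\lambda\ge0$ and
$\vartheta\in(0,1/2)$ be arbitrary. There are radial $\fhi_0,\sigma_0\in C^\infty(\overline\Omega)$, with $\sigma_0>0$ and
$\io\sigma_0\le\vartheta$, and a time $T_*\in(0,\vartheta]$ with the following property. For every $\epsi\ge0$
the system has a classical solution on $[0,T_*)$ with $\vu=0$,
\[
 |\fhi|+|\mu|\le\vartheta,\qquad\alpha(\sigma(x,t))\le C|x|^{-2},\qquad
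 \limsup_{t\nearrow T_*}\|\sigma(t)\|_q=\infty\quad\forall\,q\in(ad/2,\infty].
\]
If $T\ge T_*$, no weak or regular solution with these data, radial or not, has $\sigma\in L^\infty(Q)$.
If in addition $a<11/9$, there is no regular solution at all.
\end{teor}

\begin{osse}
For $\alpha(s)=s(1+s)^{a-1}$, $a\ge0$, bounded data thus give global bounded solutions when $a<1$,
and they may fail to do so when $a>1$. The solutions of \cite[Thms.~2.1 and~2.3]{S} with $\sigma_0\in H$
are regular in our sense. So those statements become false for $1<a<11/9$.
We do not need the conditions of \cite{S} on the derivatives of $h$ or on $\ln\sigma_0$.
On the other hand, we do not track the auxiliary exponents of integrability recorded there.
The proof of Theorem~\ref{teo:ex} only simplifies if flow and mass source are dropped, so the
bounds \eqref{M} are also available for the system of \cite{LRS}.
\end{osse}

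\begin{osse}
Some borderline cases are not settled here. If $d=3$, $\alpha$ grows exactly linearly and \eqref{hp:small}
fails, we prove existence and the Darcy limit, but not boundedness. In that case the Darcy
solution is only shown to satisfy \eqref{ren}, since we do not know that $\sigma\vu$ is integrable.
Growth rates such as $s\ln(e+s)$ are covered by none of the theorems.
\end{osse}

\section{Mass balance and energy estimate}\label{sec:energy}

Up to the end of Section~\ref{sec:appro} we assume \eqref{hp:hb}-\eqref{hp:init}. We begin with a chain rule
that allows for a measure on the right-hand side; compare \cite{Fi}.

\begin{lemm}\label{lem:chain}
Let $z\in\LDV$, $z_0\in H$, $\bg\in L^2(Q)^d$, $g\in L^1(Q)$, and let $\nu$ be a signed measure on $\overline Q$ with
finite total variation $|\nu|$. Suppose that
\[
 -\iq z\zeta_t-\io z_0\zeta(0)+\iq(\bg\cdot\nabla\zeta-g\zeta)=\int_{\overline Q}\zeta\,\mathrm d\nu\qquad\forall\,\zeta\in\calT.
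\]
Then, for $\zeta\in\calT$ and $S\in C^2(\RR)$ with $S',S''$ bounded,
\[
 \Big|-\iq S(z)\zeta_t-\io S(z_0)\zeta(0)+\iq\big(\bg\cdot\nabla(S'(z)\zeta)-gS'(z)\zeta\big)\Big|
 \le\sup|S'|\,\sup|\zeta|\,|\nu|.
\]
If $\nu=0$ and $z$ is bounded, then $z\in C([0,T];H)$ and $z(0)=z_0$.
\end{lemm}

\begin{proof}
Replacing $z_0$ by $\tilde z_0$ changes $|\nu|$ by at most $\|z_0-\tilde z_0\|_1$, so we may assume $z_0\in V$.
For $t<0$ extend $z$ by $z_0$, and $\bg,g,\nu$ by zero. Convolve in time with a mollifier supported
in $(0,\delta)$. Then $z^\delta(0)=z_0$ and
\[
 \Big|\io(z^\delta_tv+\bg^\delta\cdot\nabla v-g^\delta v)\Big|\le m^\delta(t)\|v\|_\infty,\qquad\int_0^Tm^\delta\le|\nu|.
\]
This holds for $v\in C^1(\overline\Omega)$, hence for $v\in V\cap L^\infty(\Omega)$. Take $v=S'(z^\delta)\zeta$,
integrate in time and let $\delta\to0$. These test functions converge in $\LDV$ and, along a subsequence,
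boundedly a.e. This proves the inequality.

For the last claim, reflect $z$ evenly and $\bg,g$ oddly across $t=0$ and $t=T$, and mollify in time.
Test the equation for $y=z^\delta-z^{\delta'}$ by $y$. As $\delta,\delta'\to0$, both $\|y\|^2$ and its
derivative tend to zero in $L^1(0,T)$. So $(z^\delta)$ is a Cauchy family in $C([0,T];H)$.
The initial value is read off from the equation.
\end{proof}

Fix a smooth, concave, nondecreasing function $\Theta$ with $\Theta(s)=s$ for $s\le1$ and $\Theta'(s)=0$ for $s\ge2$.
Put $\Theta_k(s)=k\Theta(s/k)$. For a weak solution,
\begin{equation}\label{tail}
 \iq|\Theta_k''(\sigma)\,\bJ\cdot\nabla\sigma|\le c\int_{\{k<\sigma<2k\}}\big(|\nabla\sqrt\sigma|^2+\sigma|\nabla\fhi|^2\big),
\end{equation}
which vanishes as $k\to\infty$. Taking $S=\Theta_k$ in \eqref{ren}, we obtain \eqref{nutrw} for all $\zeta$
independent of $x$, and for all $\zeta\in\calT$ if $\sigma\vu\in L^1(Q)$.
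The first fact and \eqref{ren} show that $\io S(\sigma)$ is absolutely continuous and
\begin{equation}\label{idS}
 \ddt\io S(\sigma)+\io S''(\sigma)\,\bJ\cdot\nabla\sigma=\io b(\sigma,\fhi)S'(\sigma)
\end{equation}
whenever $S\in C^1$ and $S''$ is piecewise continuous with bounded support. Jumps of $S''$ are handled by
approximation, since $\nabla\sigma=0$ a.e.\ on each level set.

In the rest of this section {\sl $\alpha$ and $\sigma_0$ are bounded, $\epsi>0$, and the solution is regular}.
Such solutions are constructed in Section~\ref{sec:appro}. The constants will depend on $\alpha$ and $\sigma_0$
only through $A$ and $\io\hg(\sigma_0)$, and not on $\epsi$.
Now $\bJ\in L^2(Q)$ and $\vu\cdot\nabla\sigma\in L^1(Q)$. Lemma~\ref{lem:chain} with $\nu=0$ therefore gives \eqref{ren}
and \eqref{idS}. It also gives $\Theta_k(\sigma)\in C([0,T];H)$, whence $\sigma\in C([0,T];L^1(\Omega))$.

\step{Balance of mass.}
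Taking $v=1$ in \eqref{CH1w} yields $\fhi_\Omega'+\ell\fhi_\Omega=h_\Omega$. Hence
\[
 |\fhi_\Omega|\le m_*:=\max\{|(\fhi_0)_\Omega|,\ \ell^{-1}\sup|h|\}<1.
\]
As in \cite{MZ}, distinguishing whether $|r|$ exceeds $(1+m_*)/2$ gives
$\beta(r)(r-m)\ge\kappa|\beta(r)|-c$ for $|m|\le m_*$. Test \eqref{CH2} by $\fhi-\fhi_\Omega$ to bound
$\|\beta(\fhi)\|_1$, and then by $1$. We get
\begin{equation}\label{mumean}
 |\mu_\Omega|\le c\Big(1+\|\fhi\|^2+\|\fhi\|\|\nabla\mu\|+\io|\sigma|(1+|\fhi|)\Big).
\end{equation}
The mean of $h-\ell\fhi$ is bounded. Writing $\mu=(\mu-\mu_\Omega)+\mu_\Omega$, we infer
\begin{equation}\label{source}
 |(h-\ell\fhi,\mu)|\le\frac12\|\nabla\mu\|^2+c\Big(1+\|\fhi\|^2+\io|\sigma|(1+|\fhi|)\Big).
\end{equation}
These two inequalities do not use $|\fhi|\le1$, and they hold uniformly for the Yosida approximations of $\beta$.

\step{Energy estimate.}
Let $\calE_0(\fhi)=\frac12\|\nabla\fhi\|^2+\io F(\fhi)$. We use the standard chain rule \cite[Lemma~4.1]{RS}:
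if $\fhi\in H^1(0,T;V')\cap L^2(0,T;H^2_{\bn})$ and $-\Delta\fhi+f(\fhi)\in\LDV$, then $\calE_0(\fhi)$ is absolutely
continuous and
\begin{equation}\label{chainE}
 \ddt\calE_0(\fhi)=\duav{\fhi_t,-\Delta\fhi+f(\fhi)}.
\end{equation}
Since $\fhi$ is bounded, mollification in time also gives
\[
 \ddt(\sigma,\fhi)=\duav{\fhi_t,\sigma}-(\bJ,\nabla\fhi)+(b,\fhi)+\io\sigma\vu\cdot\nabla\fhi.
\]
We combine these identities with \eqref{CH1w} for $v=\mu$ and \eqref{brinkw} for $\bxi=\vu$:
\begin{equation}\label{en1}
 \ddt\big(\calE_0(\fhi)-\chi(\sigma,\fhi)\big)+\|\nabla\mu\|^2+\epsi\|D\vu\|^2+\|\vu\|^2-\chi(\bJ,\nabla\fhi)
 =(h-\ell\fhi,\mu)-\chi(b,\fhi).
\end{equation}

By \eqref{hp:al}, $A^{-1}(s\ln s-s+1)\le\hg(s)\le c(1+s^2)$, and $|\gamma(s)|\le A|\ln s|$ for $s\le1$.
As $\gamma$ is concave, $(s-1)\gamma(s)\le2\hg(s)$ for $s\ge1$. In \eqref{idS} take
$S''=\alpha^{-1}\mathbf 1_{(1/k,k)}$ and $S(1)=S'(1)=0$. These facts and \eqref{hp:hb} give
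$bS'(\sigma)\le c(1+\hg(\sigma))$. Letting $k\to\infty$, we find by monotone convergence
\begin{equation}\label{en2}
 \io\hg(\sigma(t))+\int_0^t\!\!\io\Big(\frac{|\nabla\sigma|^2}{\alpha(\sigma)}-\chi\nabla\sigma\cdot\nabla\fhi\Big)
 \le\io\hg(\sigma_0)+c\int_0^t\!\!\io(1+\hg(\sigma)).
\end{equation}
In particular $\sqrt\sigma\in\LDV$, so the regular solution is also a weak one.

Add the time integral of \eqref{en1} to \eqref{en2}. The flux terms sum to $|\bJ|^2/\alpha(\sigma)$. Since $|\fhi|\le1$,
\[
 \calE_0(\fhi)+\io(\hg(\sigma)-\chi\sigma\fhi)\ge\frac12\|\nabla\fhi\|^2+\frac12\io\hg(\sigma)-c.
\]
Now use \eqref{source} and Gr\"onwall's lemma, then \eqref{mumean} and \eqref{CH1w}. We conclude that
\begin{equation}\label{en3}
 \text{the first five terms of \eqref{M} and }\|\alpha(\sigma)^{-1/2}\bJ\|_{L^2(Q)}\text{ are at most }c.
\end{equation}
Here the $L^2(0,T;H^2(\Omega))$-norm of $\fhi$ is excluded; it is estimated in the next section.

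\section{Entropy-type estimates}\label{sec:entropy}

\subsection{A weighted inequality and the decoupling of the flux}

\begin{lemm}\label{lem:key}
Let $\fhi\in H^2_{\bn}$, $\mu\in V$ and $\sigma\ge0$ satisfy \eqref{CH2}, with $|\fhi|<1$ a.e. Then, for all $\psi\in V$ and $k\ge0$,
\begin{equation}\label{key}
 \io e^{-k\fhi}\psi^2|\nabla\fhi|^2\le\io e^{-k\fhi}(1-\fhi)\big(\nabla(\psi^2)-k\psi^2\nabla\fhi\big)\cdot\nabla\fhi
 +ce^k(1+\|\mu\|_V)\|\psi\|_V\|\psi\|.
\end{equation}
Moreover, for every $\delta>0$,
\begin{equation}\label{key0}
 \|\psi\nabla\fhi\|\le(4+\delta)\|\nabla\psi\|+c_\delta(1+\|\mu\|_V)\|\psi\|.
\end{equation}
\end{lemm}

\begin{proof}
The function $(1-r)f(r)$ is bounded above on $(-1,1)$. Since $\sigma\ge0$,
\[
 (1-\fhi)\Delta\fhi\le(1-\fhi)(f(\fhi)-\mu)\le c(1+|\mu|).
\]
Multiply by $e^{-k\fhi}\psi^2$ and integrate by parts, which is allowed because $\psi,\nabla\fhi\in L^6(\Omega)$.
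As $\io(1+|\mu|)\psi^2\le\|1+|\mu|\|_4\|\psi\|_4\|\psi\|$, we obtain \eqref{key}.

For $k=0$ this gives $X^2\le4\|\nabla\psi\|X+B$, where $X=\|\psi\nabla\fhi\|$ and $B$ is the last term of \eqref{key}.
So $X\le4\|\nabla\psi\|+\sqrt B$, and Young's inequality gives \eqref{key0}.
\end{proof}

Consider again the regular solution of Section~\ref{sec:energy}. Apply \eqref{key} with $\psi=\sqrt\sigma$ and $k=\chi A$.
By \eqref{hp:al},
\[
 (\nabla\sigma-\chi A\sigma\nabla\fhi)\cdot\nabla\fhi\le\bJ\cdot\nabla\fhi
 \le\sqrt A\,|\alpha(\sigma)^{-1/2}\bJ|\,|\sqrt\sigma\,\nabla\fhi|.
\]
Since $\|\sqrt\sigma\|\le c$, we obtain
\[
 \|\sqrt\sigma\,\nabla\fhi\|^2\le c\|\alpha(\sigma)^{-1/2}\bJ\|^2+c(1+\|\mu\|_V)(1+\|\nabla\sqrt\sigma\|).
\]
On the other hand, by the definition of $\bJ$,
\[
 \frac4A\|\nabla\sqrt\sigma\|^2\le\|\alpha(\sigma)^{-1/2}\nabla\sigma\|^2
 \le2\|\alpha(\sigma)^{-1/2}\bJ\|^2+2\chi^2A\|\sqrt\sigma\,\nabla\fhi\|^2.
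\]
Insert the first inequality in the second and absorb $\|\nabla\sqrt\sigma\|$. By \eqref{en3}, the last three terms of
\eqref{M} are bounded. Finally, test \eqref{CH2} by $-\Delta\fhi$ and use the monotonicity of $\beta$:
\[
 \|\Delta\fhi\|^2\le\lambda\|\nabla\fhi\|^2+\|\nabla\mu\|\|\nabla\fhi\|+2\chi\|\nabla\sqrt\sigma\|\,\|\sqrt\sigma\,\nabla\fhi\|.
\]
The right-hand side is bounded in $L^1(0,T)$. We have proved the following.

\begin{prop}\label{prop:M}
If $\alpha$ and $\sigma_0$ are bounded and $\epsi>0$, every regular solution is a weak solution and satisfies \eqref{M}.
The constant $M$ is independent of $\epsi$, and depends on $\alpha,\sigma_0$ only through $A$ and an upper bound for $\io\hg(\sigma_0)$.
\end{prop}

\subsection{Summability and boundedness of the nutrient}

\begin{proof}[Proof of Theorem~\ref{teo:reg}]
Let $q>1$ and $k>0$. Define $S(s)=(1+s)^q$ for $s\le k$, and continue it as an affine function so that $S\in C^1$. Put
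\[
 y=\io S(\sigma),\qquad\psi=(1+\min\{\sigma,k\})^{q/2}.
\]
Then $|\Omega|\le\|\psi\|^2\le y\le\io(1+\sigma)^q$ and $(1+s)S'\le qS$. By \eqref{idS},
\begin{equation}\label{Lq}
 y'+\frac{4(q-1)}q\|\nabla\psi\|^2\le2\chi(q-1)\Big\|\frac{\alpha(\sigma)}{1+\sigma}\,\psi\nabla\fhi\Big\|\,\|\nabla\psi\|+b_0qy.
\end{equation}
The velocity does not occur in this inequality.

\step{The case $q\le2$.}
If $d=3$, choose $A'>\limsup\alpha(s)/s$ and $\delta>0$ with $(4+\delta)\chi A'<1$. We have
$\alpha(\sigma)\psi/(1+\sigma)\le A'\psi+c$, and we apply \eqref{key0}. If $d=2$, we use instead
\[
 \|\psi\nabla\fhi\|\le\|\psi\|_4\|\nabla\fhi\|_4\le\delta\|\nabla\psi\|+c_\delta(1+\|\fhi\|_{H^2(\Omega)})\|\psi\|
\]
with $\delta$ small. Since $4/q\ge2$, in both cases
\[
 y'+\kappa\|\nabla\psi\|^2\le c\big(1+\|\mu\|_V^2+\|\fhi\|_{H^2(\Omega)}^2\big)y.
\]
Apply Gr\"onwall's lemma and let $k\to\infty$. Then $\sigma(t_0)\in L^q(\Omega)$ implies that $(1+\sigma)^{q/2}$ is bounded in
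$L^\infty(t_0,T;H)\cap L^2(t_0,T;V)$. With $t_0=0$ and \eqref{M}, this gives (b) for $q\le2$.

By \eqref{M}, $\sigma$ is bounded in $L^1(0,T;L^3(\Omega))$. So there is $t_0<\tau/2$ with $\|\sigma(t_0)\|\le c/\tau$, and
we may take $q=2$ from that time on. If $\sigma_0\in H$, we take $t_0=0$.

Test \eqref{CH2} by the fifth power of a truncation of $\beta(\fhi)$. This gives
$\|\beta(\fhi)\|_6\le\|\mu+\chi\sigma+\lambda\fhi\|_6$. Elliptic regularity and the Gagliardo-Nirenberg inequality yield
\begin{equation}\label{Lip}
 \|\fhi\|_{W^{2,6}(\Omega)}\le c(1+\|\mu\|_V+\|\sigma\|_V),\qquad
 \|\nabla\fhi\|_\infty\le c\|\fhi\|_\infty^{1/3}\|\fhi\|_{W^{2,6}(\Omega)}^{2/3}.
\end{equation}
Hence $m:=1+\|\nabla\fhi\|_\infty^2$ is bounded in $L^{3/2}(t_0,T)$.

\step{The case $q\ge2$.}
Now \eqref{Lq} gives, with $c$ independent of $q$,
\begin{equation}\label{Lq2}
 y'+\|\psi\|_V^2\le cq^2m\,y\qquad\text{on }(t_0,T).
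\end{equation}
This proves (b) for all finite $q$. For the $L^\infty$-bound we use Moser's iteration. Set
\[
 q_j=2(11/9)^j,\qquad t_j=\tau-2^{-j}(\tau-t_0),\qquad N_j=\|1+\sigma\|_{L^{3q_j}(t_j,T;L^{q_j}(\Omega))}.
\]
We know that $N_0\le c_\tau$. Take $q=q_j$ in \eqref{Lq2} and multiply by a cutoff in time that vanishes at $t_j$
and equals $1$ after $t_{j+1}$. By H\"older's inequality and $q_j^2\le2^{j+2}$,
\[
 \|\psi\|^2_{L^\infty(t_{j+1},T;H)\cap L^2(t_{j+1},T;V)}\le c_\tau2^jN_j^{q_j}.
\]
By \eqref{GN}, the left-hand side controls the square of the norm in $L^{22/3}(t_{j+1},T;L^{22/9}(\Omega))$.
Letting $k\to\infty$, we get $N_{j+1}\le(c_\tau2^j)^{1/q_j}N_j$. Since $\sum_j(1+j)/q_j<\infty$,
$\sigma$ is bounded on $\Omega\times(\tau,T)$.

If $\sigma_0$ is bounded, take $t_j=0$ and no cutoff. The recursion becomes
$N_{j+1}\le(c2^j)^{1/q_j}\max\{N_j,1+\|\sigma_0\|_\infty\}$, and $\sigma$ is bounded on $Q$.

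Finally, $\bJ$ and $\sigma\vu$ are bounded in $L^2(\Omega\times(\tau,T))$. Choosing $S=\Theta_k$ with $k$ large in \eqref{ren}
gives the remaining assertions of (a).
\end{proof}

\section{Passage to the limit}\label{sec:lim}

For $n\ge1$, the function $\alpha(\min\{\cdot,n\})$ satisfies \eqref{hp:al} with the same $A$. The corresponding
entropy of $\min\{\sigma_0,n\}$ is at most $\hg(\sigma_0)$.

\begin{prop}\label{prop:lim}
Let $0<\epsi_n\to\epsi\ge0$. Let $(\alpha_n,\sigma_{0,n})$ be either $(\alpha,\sigma_0)$ or $(\alpha(\min\{\cdot,n\}),\min\{\sigma_0,n\})$.
Let $(\fhi_n,\mu_n,\sigma_n,\vu_n)$ be corresponding weak solutions that satisfy \eqref{M} with a common $M$.
Then a subsequence converges, as in Theorem~\ref{teo:ex}, to a weak solution for $(\epsi,\alpha,\sigma_0)$ that satisfies \eqref{M}.
\end{prop}

\begin{proof}
We pass to subsequences without notice. By \eqref{M} and the Aubin-Lions lemma, $\fhi_n\to\fhi$ in $\LDV\cap C([0,T];H)$
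and a.e., while $\mu_n$ and $\vu_n$ converge weakly.

For fixed $k$, $\Theta_k(\sigma_n)$ is bounded in $\LDV$. By \eqref{ren} and \eqref{tail}, its time derivative is bounded in
$L^1(0,T;H^3(\Omega)')$. It is therefore relatively compact in $L^2(Q)$ \cite[Cor.~4]{Si}.
The sequence $\sigma_n\ln\sigma_n$ is bounded in $L^\infty(0,T;L^1(\Omega))$. It follows that $\sigma_n\to\sigma$ in $L^1(Q)$ and a.e.
By \eqref{GN} and \eqref{M},
\[
 \sqrt{\sigma_n}\to\sqrt\sigma\ \text{ in }L^2(0,T;L^4(\Omega)),\qquad
 \sqrt{\sigma_n}\,\nabla\fhi_n\rightharpoonup\sqrt\sigma\,\nabla\fhi\ \text{ in }L^2(Q).
\]
Thus $\sigma_n\nabla\fhi_n\rightharpoonup\sigma\nabla\fhi$ in $L^1(0,T;L^{4/3}(\Omega))$, and \eqref{CH1w}-\eqref{brinkw} pass to the limit.

By \eqref{GN}, $\sigma_n$ is bounded in $L^{5/3}(Q)$, and by \eqref{CH2} so is $\beta(\fhi_n)$. Fatou's lemma gives $|\fhi|<1$ a.e.,
and \eqref{CH2} holds in the limit. The bound \eqref{M} follows by lower semicontinuity. For its last term, apply this
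to the gradient of $\int_0^{\min\{\sigma_n,k\}}\alpha^{-1/2}$ and let $k\to\infty$.

It remains to prove \eqref{ren}. Let $k=2^j$. The functions $-\Theta_k''(\sigma_n)\bJ_n\cdot\nabla\sigma_n$ converge weakly star
to a measure $\nu_k$ on $\overline Q$. The sets in \eqref{tail} are disjoint for different $j$, so
\begin{equation}\label{nusum}
 \sum_j|\nu_{2^j}|\le c.
\end{equation}
In $L^2(Q)$ we have the weak convergences
\[
 \Theta_k'(\sigma_n)\bJ_n=\nabla\Theta_k(\sigma_n)-\chi\Theta_k'(\sigma_n)\alpha_n(\sigma_n)\nabla\fhi_n\rightharpoonup\Theta_k'(\sigma)\bJ,
 \qquad\Theta_k(\sigma_n)\vu_n\rightharpoonup\Theta_k(\sigma)\vu.
\]
Let $n\to\infty$ in \eqref{ren} with $S=\Theta_k$. Then $z=\Theta_k(\sigma)$ satisfies the hypothesis of Lemma~\ref{lem:chain} with
\[
 z_0=\Theta_k(\sigma_0),\qquad\bg=\Theta_k'(\sigma)\bJ,\qquad g=b\,\Theta_k'(\sigma)-\vu\cdot\nabla z,\qquad\nu=\nu_k.
\]
Given $S$ as in \eqref{ren}, take $k$ so large that $S'$ is supported in $[0,k)$. Then $S(z)=S(\sigma)$ and $S'(z)=S'(\sigma)$.
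By the lemma, the two sides of \eqref{ren} differ by at most $c|\nu_k|$, and this tends to zero by \eqref{nusum}.

Finally, \eqref{ren} and the last part of Lemma~\ref{lem:chain} give $\Theta_k(\sigma)\in C([0,T];H)$, with initial value $\Theta_k(\sigma_0)$.
The entropy bound shows that $\Theta_k(\sigma)\to\sigma$ in $L^\infty(0,T;L^1(\Omega))$. Hence $\sigma\in C([0,T];L^1(\Omega))$ and $\sigma(0)=\sigma_0$.
\end{proof}

\step{End of proof of Theorem~\ref{teo:ex}.}
Take the truncated sensitivities and data, with $\epsi_n=\epsi$ if $\epsi>0$ and $\epsi_n=1/n$ otherwise.
Proposition~\ref{prop:app} below provides regular solutions, and Propositions~\ref{prop:M} and~\ref{prop:lim} give existence.
The Darcy limit is the untruncated case of Proposition~\ref{prop:lim}.

By \eqref{GN}, $\sigma\in L^2(0,T;L^{3/2}(\Omega))$. For $d=2$, Ladyzhenskaya's inequality gives $\sigma\in L^2(Q)$.
So $\sigma\vu\in L^1(Q)$ if $\epsi>0$ or $d=2$, and then \eqref{nutrw} holds.

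For the logarithm, use \eqref{idS} with $S''(s)=(s+\delta)^{-2}\mathbf 1_{\{s<1\}}$ and $S=0$ on $[1,\infty)$.
Then $bS'(\sigma)\le b_0$ and $\alpha^2S''\le A^2$, so that
\[
 \ddt\io S(\sigma)+\frac12\io S''(\sigma)|\nabla\sigma|^2\le c(1+\|\nabla\fhi\|^2).
\]
Letting $\delta\to0$ controls the negative part of $\ln\sigma$. The positive part is controlled by \eqref{M}. \qed

\section{Approximation}\label{sec:appro}

\begin{prop}\label{prop:app}
If $\alpha$ and $\sigma_0$ are bounded and $\epsi>0$, a regular solution exists.
\end{prop}

\begin{proof}
Extend $\alpha$ by zero to $s<0$. Extend $h$ and $b$ to $\RR^2$ by composing with the projection onto $[0,\infty)\times[-1,1]$.
Replace $\beta$ by its Yosida approximation $\beta_\delta$, and let $F_\delta$ be the resulting potential.
Since $F_\delta(r)\ge(2\delta)^{-1}(|r|-1)_+^2-\lambda r^2/2$, for small $\delta$ we have $F_\delta(r)\ge(\chi^2+1)r^2-c$.

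Let $V_m$ be the span of the first $m$ Neumann eigenfunctions. We seek $\fhi,\mu,\sigma$ with values in $V_m$ that solve the
projections of \eqref{CH1}-\eqref{nutr}, with projected data. The velocity $\vu\in\bV$ is determined from \eqref{brinkw} by the
Lax-Milgram lemma and Korn's inequality. Peano's theorem gives a local solution.

Test the equations by $\mu$, $\fhi_t$, $\sigma-\chi\fhi$ and $\vu$, respectively. The transport terms cancel, and we find
\begin{align*}
 &\ddt\Big(\frac12\|\nabla\fhi\|^2+\io F_\delta(\fhi)+\frac12\|\sigma\|^2-\chi(\sigma,\fhi)\Big)
 +\|\nabla\mu\|^2+\epsi\|D\vu\|^2+\|\vu\|^2\\
 &\qquad+(\bJ,\nabla\sigma-\chi\nabla\fhi)=(h-\ell\fhi,\mu)+(b,\sigma-\chi\fhi).
\end{align*}
The quantity under the derivative is at least $\frac12\|\fhi\|_V^2+\frac14\|\sigma\|^2-c$. At $t=0$ it is bounded independently
of $\delta$ for $m\ge m(\delta)$. As $\alpha$ is bounded,
$(\bJ,\nabla\sigma-\chi\nabla\fhi)\ge\frac12\|\nabla\sigma\|^2-c\|\nabla\fhi\|^2$.
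The mass balance and \eqref{mumean}-\eqref{source} remain valid. By Gr\"onwall's lemma the solution is global, and we have uniform bounds for
\[
 \fhi\text{ in }L^\infty(0,T;V),\quad\sigma\text{ in }\LIH\cap\LDV,\quad\mu\text{ in }\LDV,\quad\vu\text{ in }L^2(0,T;\bV).
\]
By \eqref{GN}, $\fhi\vu$ and $\sigma\vu$ are bounded in $L^{4/3}(0,T;H)$. So $\fhi_t$ and $\sigma_t$ are bounded in $L^{4/3}(0,T;V')$,
and $\fhi,\sigma$ are relatively compact in $L^2(0,T;L^4(\Omega))$. This suffices to let $m\to\infty$ in every term.

At fixed $\delta$, elliptic regularity gives $\fhi\in L^2(0,T;H^2_{\bn})$. Testing \eqref{CH2} by $\beta_\delta(\fhi)$ bounds
$\beta_\delta(\fhi)$ and $\Delta\fhi$ in $L^2(Q)$, uniformly in $\delta$. We let $\delta\to0$ by the same compactness.
Maximal monotonicity identifies the limit of $\beta_\delta(\fhi)$ as $\beta(\fhi)$, with $|\fhi|<1$ a.e.
Then \eqref{CH1w} gives $\fhi_t\in L^2(0,T;V')$.

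To see that $\sigma\ge0$, apply Lemma~\ref{lem:chain} with $z=\sigma$, $\nu=0$, $\zeta=\zeta(t)$, and a convex $S\ge0$ vanishing exactly
on $[0,\infty)$. Since $S''\alpha=0$ and $S'b\le0$, we get $\io S(\sigma(t))\le0$ for a.e.\ $t$.
\end{proof}

\section{Blow-up for superlinear sensitivity}\label{sec:bu}

We now work under the hypotheses of Theorem~\ref{teo:bu}. Put $\ha(s)=s\alpha'(s)/\alpha(s)$.
By \eqref{hp:bu}, $1\le\ha\le a_1$ for some $a_1<\infty$. Hence
\begin{equation}\label{doub}
 \theta^{a_1}\alpha(s)\le\alpha(\theta s)\le\theta\alpha(s)\qquad\text{for }0\le\theta\le1.
\end{equation}
Also, $\alpha(s)/s\nearrow\infty$. We fix $k\in(2/a,d)$ such that
\begin{equation}\label{P}
 P(\eta):=\frac{\eta(d-\eta)}k+\Big(1-\frac\eta k\Big)(2-a\eta)>0\qquad\text{for all }\eta\in[0,k].
\end{equation}
This is possible because the inequality holds for $k=2/a$, and thus for slightly larger $k$. We also fix
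\[
 \kappa_0=\frac{\chi^2}4\min\{1,(d-k)e^{-d/2}\}^{a_1},\qquad\kappa_1=\min\Big\{1,\frac{ak-2}4\Big\},\qquad
 N=\frac{4(d+2)}{\kappa_0\kappa_1}.
\]

\subsection{Initial data and radial solutions}

Let $\Sigma\ge0$ be a smooth, even, compactly supported function, nonincreasing on $[0,\infty)$, with $\Sigma''(0)<0$.
Set $W(y)=y^{-d}\int_0^y\Sigma(s)s^{d-1}\,\mathrm ds$. After multiplying $\Sigma$ by a constant, we have
\begin{equation}\label{W}
 W(y)>e^{-y^2},\qquad-yW'(y)=dW(y)-\Sigma(y)\ge\kappa y^2W(y)^2.
\end{equation}
Indeed, $dW-\Sigma$ is positive for $y>0$ and comparable to $y^2$ near $0$, and $W=cy^{-d}$ for large $y$.
For a large parameter $L$, define
\[
 \sigma_0(x)=L\,\Sigma(|x|/\rho)+\frac1L,\qquad\rho^2=\frac N{\alpha(L)}.
\]
Let $\fhi_0$ be the zero-mean solution of the Neumann problem $-\Delta\fhi_0=\chi(\sigma_0-(\sigma_0)_\Omega)$.
All constants below are independent of $L$.

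As $L\to\infty$ we have $L\rho^2\to0$. If $d=2$, then $a>1$ and also $L\rho^2|\ln\rho|\to0$. Therefore
\[
 \io\sigma_0\to0,\qquad\|\fhi_0\|_\infty\le\chi L\rho^2\int_0^{R/\rho}yW(y)\,\mathrm dy+\frac cL\to0.
\]
For large $L$, both $\sigma_0$ and $\Delta\fhi_0$ are constant near $\Gamma$.

Let $\calA$ be minus the Neumann Laplacian. For $d<m<\infty$ and $0<t\le1$, we recall the smoothing estimates
(see \cite{Lu} and \cite[Lemma~1.3]{W})
\begin{equation}\label{semi}
 \|\calA e^{-t\calA^2}v\|_{W^{1,m}(\Omega)}\le ct^{-3/4}\|v\|_m,\qquad
 \|e^{-t\calA}\dive\bg\|_\infty\le ct^{-\frac12-\frac d{2m}}\|\bg\|_m.
\end{equation}

\begin{lemm}\label{lem:loc}
For large $L$, system \eqref{CH1}-\eqref{nutr} with $\vu=0$ has a radial solution $\fhi\in C^{4,1}$, $\sigma\in C^{2,1}$ on
$\overline\Omega\times[0,T_*)$, with $\sigma>0$ and $|\fhi|<1$. If $T_*<\infty$, then $\sup\sigma=\infty$ or $\sup|\fhi|=1$.
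\end{lemm}

\begin{proof}
Extend $\alpha$ smoothly to $\RR$ and write the system as
\[
 \fhi_t+\calA^2\fhi=\calA(\chi\sigma-f(\fhi))-\ell\fhi,\qquad\sigma_t+\calA\sigma=-\chi\dive(\alpha(\sigma)\nabla\fhi).
\]
By \eqref{semi}, the contraction principle gives a unique maximal mild solution with values in
$W^{1,m}(\Omega)\times C(\overline\Omega)$. It is radial by uniqueness. Bounds on $\sigma$ and $f(\fhi)$ control $\fhi$ in
$W^{1,m}(\Omega)$, which gives the alternative.

On compact time intervals we apply linear parabolic theory \cite{DHP,Lu}, with any finite exponent $q$. It gives first
$\nabla\fhi,\Delta\fhi,\nabla\sigma\in L^q$, then $\sigma\in W^{2,1}_q$, then $\fhi\in W^{4,1}_q$. Thus $\nabla\sigma$ and $D^2\fhi$
are H\"older continuous. The data satisfy the compatibility conditions, so the Schauder estimates, applied to $\sigma$
and then to $\fhi$, give the stated regularity. Positivity follows from the maximum principle, as $\alpha(0)=0$.
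\end{proof}

Radial vector fields are gradients, so $\vu=0$ solves \eqref{brink} for every $\epsi\ge0$. The mass of $\sigma$ is
conserved and $\fhi_\Omega=0$. With $r=|x|$, set
\[
 G=-\Delta\fhi-\chi\sigma=\mu-f(\fhi),\qquad w=r^{-d}\int_0^r\sigma s^{d-1}\,\mathrm ds,\qquad z=-\frac{\fhi_r}r.
\]
Integration of the equations over balls gives
\begin{equation}\label{weq}
 \sigma=dw+rw_r,\qquad w_t=w_{rr}+\frac{d+1}rw_r+\chi\alpha(\sigma)z,\qquad|z-\chi w|\le\|G\|_\infty.
\end{equation}
Note that $w(r,0)=LW(r/\rho)+1/(dL)$ and that $G(\cdot,0)=-\chi(\sigma_0)_\Omega$ is a small constant.
Let $T_1\in(0,T_*]$ be maximal such that
\begin{equation}\label{boot}
 |G|\le1,\qquad|\fhi|\le1/2\qquad\text{on }\overline\Omega\times[0,T_1).
\end{equation}

\subsection{Lower and upper barriers}

\begin{lemm}\label{lem:low}
For large $L$ we have $T_1\le\tau_L:=\int_L^\infty\frac{\mathrm ds}{\kappa_0s\alpha(s)}$. In particular, $T_1\to0$ as $L\to\infty$.
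\end{lemm}

\begin{proof}
The solution of $\Lambda'=\kappa_0\Lambda\alpha(\Lambda)$, $\Lambda(0)=L$, blows up at time $\tau_L$. Put
\[
 \underline w=\Lambda e^{-\xi/2},\qquad\xi=2r^2\alpha(\Lambda)/N.
\]
By \eqref{W}, $w>\underline w$ at $t=0$. Suppose that $w$ first touches $\underline w$ at $(r,t)$, with $t<\min\{T_1,\tau_L\}$.
At this point $rw_r\le r\underline w_r=-\xi w$, with equality if $r<R$. Since $\sigma>0$, we get $\xi<d$.
For large $L$ this excludes $r=R$. So $\sigma=(d-\xi)e^{-\xi/2}\Lambda$. Also $w\ge e^{-d/2}L$, whence $z\ge\chi w/2$.

At the touching point $\underline w_t\ge w_t$, and
\[
 w_{rr}+\frac{d+1}rw_r\ge\underline w_{rr}+\frac{d+1}r\underline w_r\ge-\frac{2(d+2)}N\alpha(\Lambda)w,
\]
with the usual interpretation at $r=0$. Dividing \eqref{weq} by $\alpha(\Lambda)w$, we obtain
\[
 \kappa_0\Big(1-\frac{\ha(\Lambda)\xi}2\Big)\ge-\frac{\kappa_0\kappa_1}2+\frac{\chi^2}2\,\frac{\alpha(\sigma)}{\alpha(\Lambda)}.
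\]
If $\xi\le k$, the last term is at least $2\kappa_0$ by \eqref{doub}, a contradiction. If $\xi>k$, the left-hand side is at most
$-\kappa_0\kappa_1$ for large $L$, again a contradiction. Hence $w(0,t)>\Lambda(t)$ for $t<\min\{T_1,\tau_L\}$, which forces $T_1\le\tau_L$.
\end{proof}

\begin{lemm}\label{lem:up}
There is $C_1$ such that, for large $L$,
\[
 \sigma\le dw+2,\qquad r^2\alpha(w)\le C_1\qquad\text{on }[0,R]\times[0,T_1).
\]
\end{lemm}

\begin{proof}
For a small $\delta>0$ and a large $K_1$, both to be chosen, define
\[
 Y=\delta r^2\alpha(w),\qquad\eta=\frac{kY}{1+Y},\qquad\Psi(r,w)=w\eta,\qquad Z=\sigma-dw+\Psi-K,
\]
where $K=1+K_1t$. Once $K_1$ is fixed, Lemma~\ref{lem:low} ensures that $1\le K\le2$ on $[0,T_1)$ for large $L$.
We claim that $Z<0$.

Put $\eta_1=Y\partial_Y\eta=\eta(1-\eta/k)$ and $\eta_2=Y^2\partial_Y^2\eta$, so that $|\eta_2|\le2\eta^2/k$.
Using $\alpha''\ge0$ in the last relation, we compute
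\begin{equation}\label{Psi}
\begin{gathered}
 r\Psi_r=2w\eta_1,\qquad r^2\Psi_{rr}+(d-1)r\Psi_r=w(2d\eta_1+4\eta_2),\qquad\Psi_w=\eta+\ha(w)\eta_1,\\
 r\Psi_{rw}=2\eta_1+2\ha(w)(\eta_1+\eta_2),\qquad w\Psi_{ww}\ge\ha(w)^2\eta_2.
\end{gathered}
\end{equation}
Write $\xi=-rw_r/w$ and $\theta=\sigma/w=d-\xi$. At a zero of $Z$,
\begin{equation}\label{zero}
 \xi=\eta-K/w.
\end{equation}

\step{Initial time and boundary.}
Let $y=r/\rho$. By \eqref{doub}, at $t=0$ we have
\[
 \Psi\le k\delta r^2w\alpha(w)\le c\delta r^2\big(LW(y)^2\alpha(L)+1\big)\le c\delta\big(Ly^2W(y)^2+1\big).
\]
Since $\sigma-dw=LyW'(y)$ there, \eqref{W} gives $Z(\cdot,0)<0$ for small $\delta$. At $r=0$, $Z=-K<0$.

At $r=R$ we have $\sigma_r=0$ and $w=(\sigma_0)_\Omega/d\le1$, so $\eta\le c\delta$. If $Z$ vanishes there, then
\[
 RZ_r=(\Psi_w-d)(K-w\eta)+2w\eta_1<0
\]
for small $\delta$. This is impossible at a first zero.

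\step{Interior points.}
Let $\calM=\partial_t-\partial_r^2-\frac{d-1}r\partial_r-\chi\alpha'(\sigma)z\,r\partial_r$.
At a first zero with $0<r<R$ we must have $\calM Z\ge0$. From \eqref{nutr} and \eqref{weq},
\[
 \calM\sigma=\chi\alpha(\sigma)(\chi\sigma+G),\qquad
 \calM w=\frac2rw_r+\chi z\big(\alpha(\sigma)-\alpha'(\sigma)rw_r\big).
\]
Therefore $\calM Z=-K_1+D+E$, where
\begin{align*}
 D&=(\Psi_w-d)\frac2rw_r-\Psi_{rr}-\frac{d-1}r\Psi_r-2\Psi_{rw}w_r-\Psi_{ww}w_r^2,\\
 E&=\chi\alpha(\sigma)\Big\{\chi\sigma+G
 +z\Big[(\Psi_w-d)\Big(1+\frac{\ha(\sigma)\xi}\theta\Big)-\frac{2\ha(\sigma)\eta_1}\theta\Big]\Big\}.
\end{align*}
In the estimates of $D$ and $E$, the constants $c,c_0$ do not depend on $\delta$ or $K_1$. By \eqref{Psi} and \eqref{zero},
\[
 \frac{r^2D}w=2d(\xi-\eta_1)-4\eta_2+2\xi(r\Psi_{rw}-\Psi_w)-\xi^2w\Psi_{ww}
 \le-\frac{2d}w+c\eta\Big(\eta+\frac1w+\frac1{w^2}\Big).
\]
Since $r^{-2}=\delta\alpha(w)/Y$ and $\eta\le kY$, it follows that
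\begin{equation}\label{D}
 D\le\delta\alpha(w)\Big(-\frac{2d}Y+c\Big(w\eta+1+\frac1w\Big)\Big).
\end{equation}

For $w\ge1$ we have $d-k\le\theta\le d+2$. By \eqref{boot} and \eqref{zero}, replacing $G,z,\xi,\theta$ by
$0,\chi w,\eta,d-\eta$ changes the expression in braces in $E$ by a bounded amount. After this replacement the expression equals
\[
 \frac{\chi w\eta}{d-\eta}\Big[-\ha(\sigma)(d-\eta)+\Big(1-\frac\eta k\Big)
 \Big(\ha(w)\big(d-\eta+\ha(\sigma)\eta\big)-2\ha(\sigma)\Big)\Big].
\]
As $w\to\infty$, both $\ha(w)$ and $\ha(\sigma)$ tend to $a$. The square bracket then tends to $-aP(\eta)$, uniformly in $\eta\in[0,k]$.
By \eqref{doub} and \eqref{P}, there are $w_1\ge1$ and $c_0>0$ such that
\begin{equation}\label{E}
 E\le\alpha(w)(-c_0w\eta+c)\qquad\text{if }w\ge w_1.
\end{equation}

Now fix $\delta$ small enough for the previous step, and so that \eqref{D} and \eqref{E} give
\[
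 D+E\le\alpha(w)\Big(-\frac{2d\delta}Y-\frac{c_0}2w\eta+c_2\Big)\qquad\text{if }w\ge w_1.
\]
The right-hand side is negative if $Y\le d\delta/c_2$. For larger $Y$, $\eta$ is bounded below, so it is negative as soon as
$w$ exceeds some $w_2\ge w_1$.

If $w\le w_2$, then $\sigma$, $z$, $rw_r$ and $\alpha(w)/w$ are bounded. So are the products $\alpha(\sigma)\ha(\sigma)\xi/\theta=-\alpha'(\sigma)rw_r$
and $\alpha(\sigma)\ha(\sigma)/\theta=\alpha'(\sigma)w$. Hence $D+E\le c_3$ in this case.
Choosing $K_1=c_3+1$ gives $\calM Z<0$, a contradiction. The claim is proved.

\step{Conclusion.}
From $Z<0$ we obtain $\sigma\le dw+2$ and $\xi>\eta-2/w$. Hence
\[
 r\partial_r\ln Y=2-\ha(w)\xi<2-\ha(w)(\eta-2/w).
\]
If $Y$ is large, then $w$ is large because $r\le R$, and $\eta$ is close to $k$. As $ak>2$, there is $Y_1$ such that
$Y_r<0$ wherever $Y\ge Y_1$. Since $Y=0$ at $r=0$, we conclude that $Y\le Y_1$.
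\end{proof}

\subsection{Control of the phase variable}

Let $\overline w(r)=\alpha^{-1}(C_1r^{-2})$, and enlarge $C_1$ so that $\overline w\ge1$ on $(0,R]$.
The integral condition in \eqref{hp:bu} gives
\begin{equation}\label{kato}
 \int_0^R2r\,\overline w(r)\,\mathrm dr=\int_0^\infty\min\Big\{R^2,\frac{C_1}{\alpha(s)}\Big\}\,\mathrm ds<\infty.
\end{equation}

\begin{lemm}\label{lem:G}
The supremum of $|G|+|\fhi|$ over $\overline\Omega\times[0,T_1)$ tends to zero as $L\to\infty$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:up}, \eqref{doub} and \eqref{boot},
\[
 \sigma+|z|+|\Delta\fhi|\le c\overline w,\qquad\alpha(\sigma)\le cr^{-2},\qquad|\nabla\fhi|^2\le cr^2\overline w^2\le c\overline w.
\]
Put $\Pi(r)=\int_r^R\alpha(\sigma)z\,s\,\mathrm ds$, so that $\nabla\Pi=\alpha(\sigma)\nabla\fhi$.
By \eqref{doub}, $\overline w(s)\le(r/s)^{2/a_1}\overline w(r)$ for $s\ge r$, whence $|\Pi|\le c\overline w$.
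Testing \eqref{CH1} and \eqref{nutr} by Neumann eigenfunctions shows that
\[
 G(t)=G(0)+\int_0^t\calA e^{-(t-s)\calA^2}\Xi(s)\,\mathrm ds,\qquad\Xi=\Delta f(\fhi)-\ell\fhi+\chi\sigma-\chi^2\Pi.
\]
Since $|\fhi|\le1/2$, we have $|\Xi|\le c\overline w$.

The spectral theorem, Agmon's inequality and duality give, for $0<s\le1$ and $q=1,2$,
\[
 \|\calA e^{-s\calA^2}v\|_\infty\le cs^{-\frac12-\frac d{4q}}\|v\|_q.
\]
Split $\Xi$ over the annuli $r_j<|x|<2r_j$, where $r_j=2^{-j}R$ and $j\ge1$. This yields
\[
 \|G(t)-G(0)\|_\infty\le c\sum_j\overline w(r_j)\int_0^t
 \min\big\{s^{-\frac12-\frac d8}r_j^{d/2},\,s^{-\frac12-\frac d4}r_j^d\big\}\,\mathrm ds=:\omega(t).
\]
We split each integral at $s=r_j^4$. If $d=3$, it is at most $cr_j^2$, and the series converges by \eqref{kato}.
If $d=2$, it is at most $cr_j^2(1+|\ln r_j|)$ for $t\le1$. The series then converges because
$\overline w\le cr^{-2/a'}$ for $1<a'<a$. By dominated convergence, $\omega(t)\to0$ as $t\to0$. Thus
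\[
 |G|\le\chi(\sigma_0)_\Omega+\omega(\tau_L)\to0.
\]

Finally, $r^dw\le c\io\sigma_0$ and $\fhi_\Omega=0$. So
\[
 \|\fhi\|_\infty\le\int_0^Rr|z|\,\mathrm dr
 \le\chi\int_0^Rr\min\Big\{\overline w,\,cr^{-d}\io\sigma_0\Big\}\,\mathrm dr+R^2\|G\|_\infty.
\]
This tends to zero by \eqref{kato} and dominated convergence.
\end{proof}

\subsection{Weak-strong uniqueness and conclusion}

The next lemma is a relative energy argument; compare \cite{LRS}.

\begin{lemm}\label{lem:ws}
Let $\epsi\ge0$, and let $(\tf,\tilde\mu,\ts,\vu)$ be a regular solution with data $(\fhi_0,\sigma_0)$.
If $\ts$ is bounded or $a<11/9$, then $(\tf,\ts)=(\fhi,\sigma)$ on $(0,\min\{T,T_1\})$.
\end{lemm}

\begin{proof}
We work on a compact subinterval $[0,t_0]$, on which the constants may depend. Put
\[
 \phi=\tf-\fhi,\quad s=\ts-\sigma,\quad g=-\Delta\fhi+\beta(\fhi),\quad\tilde g=-\Delta\tf+\beta(\tf),\quad n=\tilde g-g.
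\]
Then $\phi_\Omega=0$ and $\tilde\mu-\mu=n-\lambda\phi-\chi s$. With $B'=\beta$, define
\[
 \calR=\frac12\|\nabla\phi\|^2+\io\big(B(\tf)-B(\fhi)-\beta(\fhi)\phi\big)\ge\frac12\|\nabla\phi\|^2.
\]
The chain rule \eqref{chainE} and mollification in time give
\[
 \calR'=\duav{\phi_t,n}+\big(\fhi_t,\beta(\tf)-\beta(\fhi)-\beta'(\fhi)\phi\big).
\]
Since $|\fhi|\le1/2$, we have $|\beta(\tf)-\beta(\fhi)-\beta'(\fhi)\phi|\le c(\beta(\tf)-\beta(\fhi))\phi$.
This follows from Taylor's formula where $|\tf|\le3/4$, and from $|\phi|\ge1/4$ elsewhere.
So the last term of $\calR'$ is at most $c(n,\phi)\le c\|\nabla n\|\|\nabla\phi\|$. By \eqref{CH1w},
\[
 \duav{\phi_t,n}=(\tf\vu,\nabla n)-\|\nabla n\|^2+(\chi\nabla s+\lambda\nabla\phi,\nabla n)-\ell(\phi,n).
\]
The right-hand side of \eqref{brinkw} equals $-(\tf\nabla\tilde g,\bxi)$, and $\fhi\nabla g$ is a gradient.
We may take $\bxi=\vu$, by density if $\epsi=0$. This gives
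$(\tf\vu,\nabla n)\le-\|\vu\|^2-(\phi\vu,\nabla g)$. Altogether,
\begin{equation}\label{ws1}
 \calR'+\frac12\|\vu\|^2\le c_4\big(\|\nabla\phi\|^2+\|\nabla s\|^2\big).
\end{equation}

Under either hypothesis, $|\alpha(\ts)-\alpha(\sigma)|\le c(|s|+|s|^{11/9})$. Since $s\in L^\infty(0,t_0;H)$, \eqref{GN} yields
\[
 \|\alpha(\ts)-\alpha(\sigma)\|\le c\|s\|^{2/3}\|s\|_V^{1/3}.
\]
By \eqref{Lip}, $\|\nabla\tf\|_\infty\in L^3(0,t_0)$. Hence the flux of $\ts$ is square integrable, and
\[
 \chi\big\|(\alpha(\ts)-\alpha(\sigma))\nabla\tf\big\|\,\|\nabla s\|\le\frac14\|s\|_V^2+c\|\nabla\tf\|_\infty^3\|s\|^2.
\]
Apply Lemma~\ref{lem:chain} to $z=s$, with functions $S$ approximating $z^2/2$. The transport term
$\vu\cdot\nabla s+\vu\cdot\nabla\sigma$ contributes only $(s\vu,\nabla\sigma)$. We obtain, for a.e.\ $t$,
\begin{equation}\label{ws2}
 \|s(t)\|^2+\int_0^t\|\nabla s\|^2
 \le c\int_0^t\Big(\|s\|\|\vu\|+(1+\|\nabla\tf\|_\infty^3)\|s\|^2+\|\nabla\phi\|^2\Big).
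\end{equation}
Add $c_4$ times \eqref{ws2} to the integral of \eqref{ws1}. Gr\"onwall's lemma gives $\calR=0$ and $s=0$.
\end{proof}

\step{End of proof of Theorem~\ref{teo:bu}.}
Take $L$ large. By Lemma~\ref{lem:G}, the inequalities \eqref{boot} hold with a margin up to the time $T_1\le\tau_L$.
By maximality, $T_*=T_1$. Lemma~\ref{lem:loc} then shows that $\sigma$ is unbounded.
The bounds on $T_*$, $\io\sigma_0$, $\fhi$, $\mu=G+f(\fhi)$ and $\alpha(\sigma)$ follow from Lemmas~\ref{lem:low}, \ref{lem:up}
and~\ref{lem:G} and the choice of the data.

Suppose that $\|\sigma(t)\|_q$ stays bounded for some finite $q>ad/2$. Then $w\le cr^{-d/q}$.
Choose $a'\in(a,2q/d)$. By Lemma~\ref{lem:up} and \eqref{weq},
\[
 \frac{\alpha(\sigma)}\sigma|\nabla\fhi|\le cr(1+w)^{a'}\le cr^{1-a'd/q}.
\]
The last function lies in $L^m(\Omega)$ for some $m>d$. By \eqref{semi},
\[
 \|\sigma(t)\|_\infty\le\|\sigma_0\|_\infty+c\int_0^t(t-s)^{-\frac12-\frac d{2m}}\|\sigma(s)\|_\infty\,\mathrm ds.
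\]
The singular Gr\"onwall lemma then bounds $\sigma$, a contradiction.

Finally, let $T\ge T_*$. A weak solution with bounded $\sigma$ is regular, as we see by taking $S=\Theta_k$ with $k$ large in \eqref{ren}.
By Lemma~\ref{lem:ws}, a bounded regular solution would coincide with the unbounded classical one before $T_*$.
If $a<11/9$, the same holds for every regular solution. In that case $ad/2<2$, so the norm $\|\sigma(t)\|$ is unbounded,
contrary to Definition~\ref{def:sol}. \qed

\end{document}
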